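# A short proof of the Dai–Zhang adiabatic limit formula for the Bismut–Freed connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Zhang expressed the adiabatic limit of the Bismut–Freed connection of the deformed sub-signature operators through the real analytic torsion form. We give a simpler proof. Instead of expanding the heat kernel in the time $t$, uniformly in the adiabatic parameter $h$, we expand it in $h$. Each power of $h$ gains a factor $t^{1/4}$. The remainder therefore needs no regularization, and zeta regularization passes through the expansion by linearity. The proof also gives the rate of convergence and a complete asymptotic expansion.

## 1. The theorem

### Setting

Let $\pi:M\to B$ be a fibre bundle of closed manifolds with fibres $Z_b$. Put $m=\dim M$, and let $B$ be oriented of even dimension $p$. Fix a horizontal distribution, metrics $g^{TZ}$ and $g^{TB}$, a Hermitian bundle $\mu\to B$ with unitary connection, and $r\in\mathbb R$. Let $F\to M$ be a flat bundle with an arbitrary Hermitian metric, and assume that
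$$H^*(Z_b,F)=0\quad\text{for all }b\in B.$$

Let $e_\alpha$ be an oriented orthonormal frame of $TB$, and put $c_\alpha=e^\alpha\wedge-\iota_{e_\alpha}$ and $\hat c_\alpha=e^\alpha\wedge+\iota_{e_\alpha}$. Repeated indices are summed. Brackets are supercommutators for the total form degree. A *vertical* operator is a smooth family of differential operators on the fibres.

Let $E_b=\Omega(Z_b,F)$, with number operator $N$. The de Rham differential of $M$ is $d^Z+\nabla^E+\iota_T$, where $T$ is the curvature of the horizontal distribution and $\iota_T=\frac12e^\alpha e^\beta\iota_{T_{\alpha\beta}}$. Put $T\wedge=\frac12e^\alpha e^\beta(\iota_{T_{\alpha\beta}})^*$. Following Bismut–Lott [BL], define $C_t$ and $D_t$ by
$$C_t-D_t=\sqrt t\,d^Z+\nabla^E+t^{-1/2}\iota_T,\qquad C_t+D_t=\sqrt t\,d^{Z*}+\nabla^{E*}-t^{-1/2}\,T\wedge .$$
Both superconnections are flat, and $\omega=\nabla^{E*}-\nabla^E$ has order zero. If $\psi_t$ multiplies $k$-forms on $B$ by $t^{-k/2}$, then
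$$C_t^2=-D_t^2,\qquad [C_t,D_t]=0,\qquad D_{ts}=\sqrt t\,\psi_tD_s. \tag{1}$$

For the metric $g^{TZ}\oplus\pi^*g^{TB}$, put
$$\tau=(-1)^N\,i^{p/2}c_1\cdots c_p .$$
Let $\tau_\varepsilon$ be the same involution for $g_\varepsilon=g^{TZ}\oplus\varepsilon^{-1}\pi^*g^{TB}$. Let $d^\mu$ be the exterior covariant derivative on $\Omega(M,\pi^*\mu\otimes F)$. Taking adjoints for $g_\varepsilon$, set
$$Q=\tfrac12(d^\mu-\tau_\varepsilon d^\mu\tau_\varepsilon),\qquad Y=Q^*-Q,\qquad \mathcal D=Q+Q^*+irY .$$
These are the operators of Ma–Zhang [MZ]. In [DZ], $Y$ and $\mathcal D$ are written $\widehat D_\varepsilon^{\pi^*\mu\otimes F}$ and $D_\varepsilon^{\pi^*\mu\otimes F}(r)$.

Call a continuous function $f$ on $(0,\infty)$ *admissible* if it decays exponentially at infinity and, near $0$, is a polynomial in $t^{-1/2}$ plus $O(\sqrt t)$. Write $\operatorname{CT}f$ for the constant term of that polynomial. Using meromorphic continuation, define
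$$\operatorname{Reg}f=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}f(t)\,dt .$$
This functional is linear, and
$$\operatorname{Reg}f=\int_0^\infty f(t)\frac{dt}t\ \text{ if }f=O(\sqrt t),\qquad \operatorname{Reg}f(4\,\cdot)=\operatorname{Reg}f-\log4\cdot\operatorname{CT}f. \tag{2}$$

Let $h=\sqrt\varepsilon$, and let $\varphi$ multiply $k$-forms by $(2\pi i)^{-k/2}$. Put
$$f_h(t)=t\operatorname{Tr}\big[\tau_\varepsilon Y\mathcal De^{-t\mathcal D^2}\big],\qquad \theta(t)=\varphi\operatorname{Tr}_s\big[ND_t^2e^{(1+r^2)D_t^2}\big].$$

Recall that for a differential operator $P$ and a Laplace-type operator $\Delta$, the trace $\operatorname{Tr}[Pe^{-t\Delta}]$ has an asymptotic expansion in powers of $\sqrt t$. The expansion can be differentiated termwise and is uniform in compact families [BGV, Ch. 2]. Apply this to $\mathcal D^2$, with $h$ fixed, and to $-D_1^2$, which is a nilpotent perturbation of a strictly positive operator. With (1), it shows that $f_h$ and $\theta$ are admissible. The invariants of [DZ] are
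$$\delta_\varepsilon(F)(r)=-\tfrac12\operatorname{Reg}f_h,\qquad \mathcal T_r=-\operatorname{Reg}\theta .$$
The first is the imaginary part of the Bismut–Freed connection form of the family $r\mapsto\mathcal D$. The second is the torsion form.

Finally, let $R$ and $R^\mu$ be the curvatures of $TB$ and $\mu$, and put
$$\mathrm L(TB)=\varphi\,{\det}^{1/2}\frac{R}{\tanh(R/2)},\qquad \operatorname{ch}(\mu)=\varphi\operatorname{tr}e^{-R^\mu}.$$

**Theorem.** *As $\varepsilon\to0$,*
$$\delta_\varepsilon(F)(r)=\int_B\mathrm L(TB)\operatorname{ch}(\mu)\,\mathcal T_r+O(\varepsilon).$$
*Moreover, $\delta_\varepsilon(F)(r)$ has a complete asymptotic expansion in nonnegative integer powers of $\varepsilon$.*

*Sign convention.* We use the standard chirality $i^{p/2}c_1\cdots c_p$, for which the twisted signature operator has index $\int_B\mathrm L\operatorname{ch}$. The constant printed in [DZ] is $i^{p(p+1)/2}=(-1)^{p/2}i^{p/2}$. Using it leaves $Y$ and $\mathcal D$ unchanged and multiplies $\delta_\varepsilon$ by $(-1)^{p/2}$. With that grading, the formula must be read with this orientation sign.

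### Previous work and what is new

The value of the limit is the main theorem of Dai and Zhang [DZ, Theorem 3.8]. To my knowledge, theirs is the only earlier proof. It uses:

1. three Lichnerowicz-type formulas on $M$, from [Z] and [MZ];
2. auxiliary Grassmann variables and an exponential conjugation;
3. a Getzler rescaling along $B$, with the analysis referred to [BC] and [MZ];
4. a second Getzler rescaling, on all of $M$, to cancel singular terms as $t\to0$, with cases according to the parity of $\dim Z$;
5. uniformity in $\varepsilon$ of the small-time expansion, and convergence of its coefficients.

Related adiabatic limits have been obtained by analytic localization [L], by a heat calculus on blown-up spaces [DM], and by adiabatic pseudodifferential calculi [Mo, N]. In particular, Moroianu [Mo] obtained Taylor expansions of eta functions in the adiabatic parameter for fibrations over a circle.

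Our proof removes steps 1, 4 and 5. Step 2 becomes one commutator (Lemma 4), an infinitesimal form of the conjugation in [BF]. The analysis behind step 3 is replaced by one elementary estimate, valid for all $t>0$ and proved in full (Proposition 3). We keep Getzler's symbol calculation [G], on the base only, and the final supertrace identity of [DZ], which we reprove. The error term and the complete expansion are not in [DZ].

Beyond the definitions above and textbook facts, we use one result, about the fibres alone. It is the estimate that makes the integral defining the Bismut–Lott form converge at $0$ [BL, Theorem 3.21]:
$$\varphi\operatorname{Tr}_s\big[N(1+2D_t^2)e^{D_t^2}\big]=\tfrac12\dim Z\,\operatorname{rk}F\,\chi(Z)+O(\sqrt t). \tag{3}$$
It is also used in [DZ]. Here it enters only after the limit has been computed, to replace $\theta(4t)$ by $\theta(t)$.

## 2. The operators seen from the base

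From now on, $C,c>0$ denote constants independent of $t$, $h$ and $b$. They may change from line to line.

Multiply forms of horizontal degree $k$ by $h^k$. Up to a constant, this identifies the $L^2$ metrics of $g_\varepsilon$ and $g_1$. It turns $\tau_\varepsilon$ into $\tau$, and $d^\mu$ into $d^Z+he^\alpha\nabla'_\alpha+h^2\iota_T$. Here $\nabla'$ is the product of the Levi-Civita connection, $\nabla^\mu$ and $\nabla^E$ on $\Lambda T^*B\otimes\mu\otimes E$.

The involution $\tau$ anticommutes with $c_\alpha$, $d^Z$ and $\iota_{T_{\alpha\beta}}$, and commutes with $\hat c_\alpha$ and $\nabla'_\alpha$. Since $e^\alpha\wedge=\frac12(c_\alpha+\hat c_\alpha)$, we get
$$Q=d^Z+\frac h2c_\alpha\nabla'_\alpha+\frac{h^2}8(c_\alpha c_\beta+\hat c_\alpha\hat c_\beta)\iota_{T_{\alpha\beta}} . \tag{4}$$
Let $\nabla=\nabla'+\omega/2$, a unitary connection, and let $D^B=c_\alpha\nabla_\alpha$. The adjoint of $c_\alpha\nabla'_\alpha$ is $c_\alpha(\nabla'_\alpha+\omega(e_\alpha))$. Hence
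$$\mathcal D=hD^B+V,\qquad V=V_0+hV_1+h^2V_2,\qquad Y=Y_0+hY_1+h^2Y_2 .$$
The $V_j$ and $Y_j$ are odd vertical operators, of order one for $j=0$ and of order zero otherwise. Also
$$V_0=(1-ir)d^Z+(1+ir)d^{Z*},\qquad V_0^2=(1+r^2)(d^Z+d^{Z*})^2 .$$
By acyclicity, $V_0$ is invertible on each fibre. The elliptic estimate therefore gives
$$\|Pu\|\le C\|V_0^lu\|\qquad\text{for }P\text{ vertical of order}\le l. \tag{5}$$

**Lemma 1.** *For small $h$, we have $\mathcal D^2\ge c$ and $\|Y\mathcal D^{-1}\|\le C$.*

*Proof.* The operator $[D^B,V_0]=c_\alpha[\nabla_\alpha,V_0]$ is vertical. It has order at most one, because $\nabla_\alpha$ has scalar principal symbol. By (5),
$$\|(hD^B+V_0)u\|^2\ge(1-Ch)\|V_0u\|^2 .$$
Since $\|V-V_0\|\le Ch$, it follows that $\|\mathcal Du\|\ge\frac12\|V_0u\|$ for small $h$. Now apply (5) to $P=1$ and $P=Y$. ∎

## 3. Expansion in $h$

Fix $b\in B$. Take normal coordinates $x$ on a ball around $b$ whose radius is independent of $b$. Trivialize $TB$ and $\Lambda T^*B\otimes\mu\otimes E$ by radial parallel transport, using $\nabla$. On $M$ this is ordinary parallel transport along horizontal curves. The operators $c_\alpha,\hat c_\alpha,\tau$ become constant. Everything depends smoothly on $b$, so the estimates below are uniform in $b$.

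Put $x=hy$ and $\partial_\alpha=\partial/\partial y^\alpha$. Then
$$h\nabla_\alpha=\lambda_\alpha^\beta(hy)\,\partial_\beta+h\Gamma_\alpha(hy),\qquad \lambda_\alpha^\beta(x)=\delta_\alpha^\beta+O(|x|^2),\qquad\Gamma_\alpha(0)=0. \tag{6}$$
Here $\lambda_\alpha^\beta$ is scalar, and $\Gamma_\alpha(x)$ is a differential operator of order at most one on $Z_b$.

For a differential operator $P$ on $Z_b$, give $y^\gamma\partial^\kappa P$ the *weight* $\operatorname{ord}P+|\kappa|-|\gamma|$. A finite sum of such terms has weight $\le d$ if each term does. These bounds add under composition.

Expand $\mathcal D$ in its Taylor series in $h$. In the coefficient of $h^j$, the terms coming from $\lambda$, $V_0$ and $hV_1$ have weight $\le1-j$. Those coming from $h\Gamma$ and $h^2V_2$ have weight $\le2-j$ and occur only for $j\ge2$. So this coefficient has weight $\le1-j/2$. Hence the Taylor series of $\mathcal D^2$ is
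$$\mathcal L=\sum_{j\ge0}h^j\mathcal L_j,\qquad \mathcal L_0=-\partial_\alpha\partial_\alpha+V_0(b)^2,\qquad \operatorname{weight}\mathcal L_j\le2-\frac j2 . \tag{7}$$

A *kernel* is a function $u(t,y)$, for $t>0$ and $y\in\mathbb R^p$, whose values are operators from $L^2$ sections to smooth sections on $Z_b$. We require it to be Schwartz in $y$, and continuous in $t$ in that topology. Put
$$|u(t)|=\int\|u(t,y)\|_{L^2\to L^2}\,dy .$$
Write $u\in S^\nu$ if, for every $d$ and every operator $P$ of weight $\le d$, there are $C,c>0$ such that
$$|Pu(t)|\le Ct^{\nu-d/2}e^{-ct}\qquad(t>0).$$
An operator of weight $\le d$ maps $S^\nu$ to $S^{\nu-d/2}$. By (5) and the spectral theorem, the heat kernel of $\mathcal L_0$,
$$G(t,y)=(4\pi t)^{-p/2}e^{-|y|^2/4t}\,e^{-tV_0(b)^2},$$
belongs to $S^0$.

**Lemma 2.** *Let $u\in S^{\nu-1}$ with $\nu>0$. Then*
$$\mathcal Iu(t)=\int_0^tG(t-s)*u(s)\,ds$$
*belongs to $S^\nu$. It is the only kernel $w$ with $(\partial_t+\mathcal L_0)w=u$ and $|w(t)|\to0$ as $t\to0$.*

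*Proof.* By (5), it suffices to test with $P=y^\gamma\partial^\kappa V_0(b)^l$, of weight $d=l+|\kappa|-|\gamma|$. Distribute $y^\gamma$ over the convolution by the binomial formula. Let $\partial^\kappa V_0(b)^l$ act on the first factor when $s<t/2$, and on the second when $s\ge t/2$. Young's inequality gives
$$|P(G(t-s)*u(s))|\le Ct^{-d/2}s^{\nu-1}e^{-ct}.$$
Integrating in $s$ proves the bound, and differentiating in $t$ gives the equation. A solution $w$ of the homogeneous equation satisfies $w(t)=G(t-s)*w(s)$. Letting $s\to0$ proves uniqueness. ∎

Define
$$K_0=G,\qquad K_j=-\mathcal I\sum_{k=1}^j\mathcal L_kK_{j-k}.$$
By (7), Lemma 2 and induction,
$$K_j\in S^{j/4}.$$
The formal series $K=\sum h^jK_j$ solves $(\partial_t+\mathcal L)K=0$. Define functions $a_j$ by the identity of formal series
$$\sum_jh^ja_j(t)=t\int_B\operatorname{Tr}\big[\tau\,(Y\mathcal DK)(t,0)\big]\,db . \tag{8}$$

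**Proposition 3.** *There is $q$, depending only on $m$, such that for each sufficiently large $J$, all small $h$ and all $t>0$,*
$$\Big|f_h(t)-\sum_{j<J}h^{j-p}a_j(t)\Big|\le Ch^{J-q}\,t^{J/4-q}e^{-ct}.$$

*Proof.* Denote the right side by $\rho(t)$. During the proof we allow $q$ to increase by amounts depending only on $m$. Let $\chi(x)$ be a radial cutoff in the coordinate ball, equal to $1$ near $0$. Define
$$\Pi_b(t)=h^{-p}\chi(x)\sum_{j<J}h^jK_j(t,x/h),\qquad \Pi(t)u=\int_B\Pi_b(t)(u|_{Z_b})\,db .$$
Thus $\Pi_b(t)$ maps $L^2$ sections on $Z_b$ to smooth sections on $M$.

*The error.* The recursion for $K_j$ gives
$$\mathcal R_b:=(\partial_t+\mathcal D^2)\Pi_b=h^{-p}\sum_{j<J}h^j\Big(\mathcal D^2\circ\chi-\chi\sum_{k<J-j}h^k\mathcal L_k\Big)K_j .$$
The operator $\mathcal D^2\circ\chi$ is a finite sum of terms $h^aP(x)\partial^\kappa$, where $0\le a\le4$, $\operatorname{ord}P+|\kappa|\le2$, and $P(x)$ is smooth and compactly supported in $x$. Apply Taylor's formula to each $P(x)$. The operator in parentheses becomes a finite sum of terms
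$$h^a\tilde P(x)\,y^\gamma\partial^\kappa,\qquad a\ge J-j,\quad|\gamma|\ge J-j-4,$$
with $\tilde P$ of the same kind. Since $K_j\in S^{j/4}$, the kernels $h^{p-J}\mathcal R_b$ lie in $S^{J/4-3}$, uniformly in $h$.

Now use $\partial_x=h^{-1}\partial_y$ and $\sup_y\|u(t,y)\|\le|\partial_1\cdots\partial_pu(t)|$. They show that $\mathcal R_b(t):L^2(Z_b)\to H^{m+3}(M)$ has norm at most $\rho(t)$. Integrating in $b$ gives the same bound for
$$\mathcal R(t)=(\partial_t+\mathcal D^2)\Pi(t):L^2(M)\to H^{m+3}(M).$$
The inclusion $H^{m+1}(M)\subset L^2(M)$ is trace class, so
$$\|\mathcal D^2\mathcal R(t)\|_{\rm tr}\le\rho(t).$$

*Comparison with the heat operator.* For smooth $u$, we have $\Pi(t)u\to u$ as distributions when $t\to0$. Indeed, $G$ is an approximate identity and $|K_j(t)|\to0$ for $j\ge1$. Duhamel's formula therefore gives
$$Y\mathcal D\big(\Pi(t)-e^{-t\mathcal D^2}\big)=Y\mathcal D^{-1}\int_0^te^{-(t-s)\mathcal D^2}\,\mathcal D^2\mathcal R(s)\,ds .$$
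By Lemma 1, for large $J$,
$$\big|f_h(t)-t\operatorname{Tr}[\tau Y\mathcal D\Pi(t)]\big|\le\rho(t).$$

*The trace of the parametrix.* Restriction $H^{m+1}(M)\to L^2(Z_b)$ is trace class, uniformly in $b$. Cyclicity of the trace thus gives the usual diagonal formula
$$t\operatorname{Tr}[\tau Y\mathcal D\Pi(t)]=t\sum_{j<J}h^{j-p}\int_B\operatorname{Tr}\big[\tau\,(Y\mathcal DK_j)(t,0)\big]\,db .$$
At $y=0$, the coefficients of $Y\mathcal D$ are polynomials of degree at most $4$ in $h$. So the right side differs from $\sum_{j<J}h^{j-p}a_j(t)$ by finitely many terms. Each has a factor $h^{J-p}$ and involves some $K_j$ with $j\ge J-4$. Since $K_j\in S^{j/4}$, the same Sobolev estimates bound these terms by $\rho(t)$. ∎

## 4. The leading coefficient

In this section all series in $h$ are formal.

Every operator on $\Lambda T_b^*B\otimes\mu_b\otimes E_b$ is uniquely a sum $\sum_Ic_IP_I$. Here the $c_I$ are ordered monomials in the $c_\alpha$, and the $P_I$ are built from the $\hat c_\alpha$ and operators on $\mu_b\otimes E_b$. Call a series $P=\sum h^jc_IP_{j,I}$, of operators or of kernels, *regular* if only terms with $|I|\le j$ occur. Its Getzler symbol is
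$$\sigma P=\sum_Ie^IP_{|I|,I}.$$
Products of regular series are regular, and $\sigma$ is multiplicative. In this section, $O(h^k)$ means $h^k$ times a regular series. Then
$$\sigma(O(h))=0,\qquad c_\alpha\,O(h^2)=O(h),\qquad[P,c_\alpha]=O(h)\ \text{ for regular }P. \tag{9}$$

Put $\nabla^{E,e}=\nabla^E+\omega/2$, and write
$$\mathbb A=C_4+irD_4=\nabla^{E,e}+A_0+A_1+A_2,$$
where $A_k$ has form degree $k$. By (4), $V$ and $Y$ are regular. Together with (1), it gives
$$\sigma V=A_0+A_1+A_2,\qquad\sigma Y=D_4,\qquad\mathbb A^2=-(1+r^2)D_4^2. \tag{10}$$

The curvature of $\nabla$ is
$$R^\nabla=\tfrac14\langle Re_\alpha,e_\beta\rangle c_\alpha c_\beta+\Omega+(\nabla^{E,e})^2,\qquad\Omega=R^\mu-\tfrac14\langle Re_\alpha,e_\beta\rangle\hat c_\alpha\hat c_\beta .$$
In radial gauge, $\Gamma_\alpha(x)=\frac12R^\nabla(x,e_\alpha)+O(|x|^2)$, and $\Gamma_\alpha$ has degree at most two in the $c_\beta$. So $h\nabla_\alpha$ is regular, with symbol $\partial_\alpha+\frac14\langle Ry,e_\alpha\rangle$.

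The ordinary Lichnerowicz formula for $D^B$ [BGV, Theorem 3.52] is an algebraic identity that does not require finite rank. It gives
$$\mathcal L=-(h\nabla_\alpha)(h\nabla_\alpha)+h^2\nabla_{\nabla_\alpha e_\alpha}+[c_\alpha,V]\,h\nabla_\alpha+\Phi, \tag{11}$$
where $\Phi$ is the vertical operator
$$\Phi=\frac{h^2}4\operatorname{scal}_B+\frac{h^2}2c_\alpha c_\beta\big(\Omega+(\nabla^{E,e})^2\big)(e_\alpha,e_\beta)+hc_\alpha[\nabla_\alpha,V]+V^2 .$$
The second term of (11) is $O(h^2)$, because $\nabla_\alpha e_\alpha$ vanishes at $x=0$. The third is $O(h)$ by (9). The series $\Phi$ is regular, with
$$\sigma\Phi=\Omega+(\nabla^{E,e})^2+[\nabla^{E,e},\sigma V]+(\sigma V)^2=\Omega+\mathbb A^2 .$$
Thus $\mathcal L$ is regular, and
$$\sigma\mathcal L=\mathcal H+\mathbb A^2,\qquad\mathcal H=-\sum_\alpha\big(\partial_\alpha+\tfrac14\langle Ry,e_\alpha\rangle\big)^2+\Omega .$$

The factor $\mathcal D$ in (8) is not regular. We correct it using $X=c_\alpha y^\alpha$, which vanishes at $y=0$.

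**Lemma 4.** *The series $W=\mathcal D+\frac12[\mathcal L,X]$ is regular, and $\sigma W=A_0-A_2$.*

*Proof.* By (6) and (11),
$$[\mathcal L,y^\alpha]=-2h\nabla_\alpha+[c_\alpha,V]+O(h^2).$$
Since $[\mathcal L,X]=[\mathcal L,c_\alpha]y^\alpha+c_\alpha[\mathcal L,y^\alpha]$, the rules (9) give
$$W=V+\tfrac12c_\alpha[c_\alpha,V]+O(h).$$
Finally, $\frac12c_\alpha[c_\alpha,c_I]=-|I|c_I$. Hence $\sigma W=\sum_k(1-k)A_k$. ∎

**Proposition 5.** *We have $a_j=0$ for $j<p$ and for odd $j$. Moreover,*
$$a_p(t)=2\int_B\mathrm L(TB)\operatorname{ch}(\mu)\,\theta(4t).$$

*Proof.* Put $U=(t\mathcal D+\frac12X)K$. Its coefficients lie in $S^{1/2}$. Since $\mathcal D$ commutes with $\mathcal L$,
$$U(t,0)=t(\mathcal DK)(t,0),\qquad(\partial_t+\mathcal L)U=WK .$$
By Lemma 2,
$$K=G-\mathcal I(\mathcal L-\mathcal L_0)K,\qquad U=\mathcal I\big(WK-(\mathcal L-\mathcal L_0)U\big).$$
The operator $\mathcal I$ commutes with each $c_\alpha$. Induction on the power of $h$ therefore shows that $K$ and $U$ are regular. Their symbols satisfy
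$$(\partial_t+\mathcal H+\mathbb A^2)\sigma K=0,\qquad(\partial_t+\mathcal H+\mathbb A^2)\sigma U=(A_0-A_2)\,\sigma K,$$
with $|\sigma K-G|\to0$ and $|\sigma U|\to0$ as $t\to0$. These conditions determine them: apply the uniqueness in Lemma 2 to the component of lowest form degree in a difference of two solutions.

Mehler's formula [BGV, §4.2] states that the heat kernel of $\mathcal H$ is
$$\mathcal M(t,y)=(4\pi t)^{-p/2}\,{\det}^{1/2}\Big(\frac{tR/2}{\sinh(tR/2)}\Big)\exp\Big(-\frac1{4t}\Big\langle y,\frac{tR}2\coth\frac{tR}2\,y\Big\rangle-t\Omega\Big).$$
It commutes with $\mathbb A^2$, $A_k$ and $D_4$. Therefore
$$\sigma K=\mathcal M\,e^{-t\mathbb A^2},\qquad\sigma U=\mathcal M\int_0^te^{-(t-s)\mathbb A^2}(A_0-A_2)e^{-s\mathbb A^2}\,ds .$$
The initial conditions hold because $\mathbb A^2-V_0^2$ and $A_0-A_2$ have order at most one.

Every nontrivial ordered monomial in the $c_\alpha,\hat c_\alpha$ is traceless on $\Lambda T_b^*B$. So $\operatorname{Tr}[\tau c_IP_I]=0$ for $|I|<p$, while $\tau c_1\cdots c_p=(-i)^{p/2}(-1)^N$. Since $YU$ is regular, (8) gives $a_j=0$ for $j<p$, and
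$$a_p(t)=\int_B(-i)^{p/2}\operatorname{tr}[\mathcal M(t,0)]\;t\operatorname{Tr}_s\big[D_4(A_0-A_2)e^{-t\mathbb A^2}\big]. \tag{12}$$
Here $\operatorname{tr}$ is over $\Lambda T_b^*B\otimes\mu_b$. The integral in $s$ was evaluated by cyclicity, since $D_4$ commutes with $\mathbb A^2$.

The standard identity $\operatorname{tr}e^{-t\Omega}=2^p\det^{1/2}\cosh(tR/2)\operatorname{tr}e^{-tR^\mu}$, checked on $2\times2$ blocks of $R$, gives the closed form
$$(-i)^{p/2}\operatorname{tr}[\mathcal M(t,0)]=(2\pi it)^{-p/2}\,{\det}^{1/2}\Big(\frac{tR}{\tanh(tR/2)}\Big)\operatorname{tr}e^{-tR^\mu}.$$

By the definitions, $A_0-A_2=[D_4,N]+ir[C_4,N]$. Now use (1), (10), cyclicity, and the identity $\operatorname{Tr}_s[C_4,\cdot\,]=d\operatorname{Tr}_s[\,\cdot\,]$. They give
$$\operatorname{Tr}_s\big[D_4(A_0-A_2)e^{-t\mathbb A^2}\big]=2\operatorname{Tr}_s\big[ND_4^2e^{-t\mathbb A^2}\big]-ir\,d\operatorname{Tr}_s\big[D_4Ne^{-t\mathbb A^2}\big].$$
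The exact term drops out of (12) by Stokes' theorem. On top-degree forms, multiplication by $(2\pi it)^{-p/2}$ equals $\varphi\psi_t$. Since $\psi_t(tD_4^2)=D_{4t}^2$, we obtain the stated value of $a_p$.

Finally, substitute $(h,y)\mapsto(-h,-y)$ and conjugate by the parity of the horizontal form degree. This changes the signs of $c_\alpha$, $\hat c_\alpha$ and $h\nabla_\alpha$. It fixes $\mathcal D$, $Y$, $\tau$ and $G$, hence also $K$. By (8), $a_j=(-1)^ja_j$. ∎

## 5. Proof of the theorem

Take $J$ large. By Proposition 3 and (2), the remainder
$$f_h-\sum_{j<J}h^{j-p}a_j$$
is admissible, and its regularized integral is $O(h^{J-q})$. Since $f_h$ is admissible, so is $\sum_{j<J}h^ja_j$ for every small $h$. Choosing $J$ distinct values of $h$ and inverting the Vandermonde matrix shows that each $a_j$ is admissible. By linearity,
$$\delta_\varepsilon(F)(r)=-\frac12\sum_{j<J}h^{j-p}\operatorname{Reg}a_j+O(h^{J-q}).$$
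By Proposition 5, this is an expansion in nonnegative integer powers of $\varepsilon=h^2$. By (2), its constant term is
$$-\tfrac12\operatorname{Reg}a_p=\int_B\mathrm L(TB)\operatorname{ch}(\mu)\big(\mathcal T_r+\log4\cdot\operatorname{CT}\theta\big).$$

It remains to check that $\operatorname{CT}\theta=0$. Let $g(t)$ be the degree $k$ part of $\varphi\operatorname{Tr}_s[Ne^{D_t^2}]$. By (1), for $a>0$ the degree $k$ part of $\varphi\operatorname{Tr}_s[Ne^{aD_t^2}]$ is $a^{k/2}g(at)$. Differentiating in $a$ and taking constant terms gives
$$\operatorname{CT}\,\varphi\operatorname{Tr}_s\big[ND_t^2e^{aD_t^2}\big]^{[k]}=\tfrac k2\,a^{k/2-1}\operatorname{CT}g .$$
This vanishes for $k=0$. For $k>0$, the case $a=1$ and (3) give $(1+k)\operatorname{CT}g=0$, so it vanishes again. Taking $a=1+r^2$ completes the proof. ∎

## References

[BC] J.-M. Bismut and J. Cheeger, *η-invariants and their adiabatic limits*, J. Amer. Math. Soc. 2 (1989), 33–70.

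[BF] J.-M. Bismut and D. Freed, *The analysis of elliptic families I, II*, Comm. Math. Phys. 106 (1986), 159–176; 107 (1986), 103–163.

[BGV] N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[BL] J.-M. Bismut and J. Lott, *Flat vector bundles, direct images and higher real analytic torsion*, J. Amer. Math. Soc. 8 (1995), 291–363.

[DM] X. Dai and R. Melrose, *Adiabatic limit, heat kernel and analytic torsion*, in Metric and Differential Geometry, Progr. Math. 297, Birkhäuser, 2012.

[DZ] X. Dai and W. Zhang, *Adiabatic limit, Bismut–Freed connection, and the real analytic torsion form*, arXiv:0807.3782.

[G] E. Getzler, *A short proof of the local Atiyah–Singer index theorem*, Topology 25 (1986), 111–117.

[L] B. Liu, *Functoriality of equivariant eta forms*, arXiv:1505.04454.

[Mo] S. Moroianu, *Adiabatic limits of eta and zeta functions of elliptic operators*, arXiv:math/0204163.

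[MZ] X. Ma and W. Zhang, *Eta-invariants, torsion forms and flat vector bundles*, Math. Ann. 340 (2008), 569–624.

[N] C. Nelson, *The adiabatic b-calculus and the global anomaly formula on manifolds with boundary*, arXiv:2610.16938.

[Z] W. Zhang, *Sub-signature operators, η-invariants and a Riemann–Roch theorem for flat vector bundles*, Chinese Ann. Math. Ser. B 25 (2004), 7–36.
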